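\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{\wedge}
\newcommand{\psim}{\widehat{\psi}}
\newcommand{\G}{{\mathrm G}}
\newcommand{\K}{{\mathrm K}}
\newcommand{\Hh}{{\mathrm H}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Sim}{{\mathrm{Sim}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\DeclareMathOperator\ad{ad}
\newcommand{\fra}{\mathfrak{a}}
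\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\title[Homogeneous symplectic half-flat 6-manifolds]{Symplectic half-flat 6-manifolds with an arbitrary transitive group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 53C15, 53D05}
\keywords{Homogeneous spaces, symplectic half-flat, twistor space, Hermitian Ricci tensor}

\begin{document}
\begin{abstract}
Podest\`a and Raffero classified the symplectic half-flat 6-manifolds with a transitive semisimple group of automorphisms. We remove the hypothesis on the group. A homogeneous symplectic half-flat 6-manifold is covered by a solvable Lie group, or it is the twistor space of $\C\mathbb H^2$, or it belongs to a new one-parameter family deforming the twistor space of $\R\mathbb H^4$. In the simply connected case, we list all homogeneous structures whose automorphism group has dimension greater than six, and all those whose Ricci tensor is Hermitian.
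\end{abstract}

\maketitle

\section{Introduction}
An $\SU(3)$-structure on a 6-manifold $M$ can be described by a 2-form $\omega$ and a 3-form $\psi$, from which one recovers a metric $g$ and an almost complex structure $J$. It is called \emph{symplectic half-flat} (SHF) when $\omega$ and $\psi$ are closed. This paper deals with the classification of the homogeneous ones.

Two cases of the problem have been solved. The solvable Lie groups carrying a left-invariant SHF structure were listed by Fern\'andez, Manero, Otal and Ugarte \cite{FMOU}, after Conti and Tomassini \cite{CT} had settled the nilpotent case. Podest\`a and Raffero \cite{PR} proved that compact homogeneous examples are flat, and that a transitive \emph{semisimple} group occurs only for the twistor spaces $\SU(2,1)/\T^2$ and $\SO_0(4,1)/\U(2)$ of $\C\mathbb H^2$ and $\R\mathbb H^4$. Up to scale, the first has a one-parameter family of invariant SHF structures and the second has just one. All of these have $J$-Hermitian Ricci tensor.

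Later work concerns automorphism groups of compact SHF manifolds and cohomogeneity one examples \cite{PR2}, and homogeneous almost K\"ahler manifolds of semisimple groups \cite{AP}. Homogeneous almost complex 6-manifolds with semisimple isotropy were classified in \cite{AKW}. The homogeneous SHF manifolds reviewed in \cite{Raf} are still the Lie groups and the two twistor spaces, and we know of no other example in the literature.

Here we allow any transitive group. Theorem \ref{main} shows that exactly one family has to be added to the known spaces. It consists of pairwise inequivalent SHF manifolds $Z_s$, $s\geq0$, diffeomorphic to $S^2\times\R^4$ and homogeneous under the similarity group of $\R^3$. The manifold $Z_1$ is the twistor space of $\R\mathbb H^4$. Thus this structure, which is rigid among the $\SO_0(4,1)$-invariant ones, has non-trivial homogeneous deformations. Their Ricci tensor is not $J$-Hermitian.

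We also obtain two finer results for simply connected $M$. Theorem \ref{large} lists all homogeneous SHF structures with automorphism group of dimension greater than six, together with their automorphism algebras. Theorem \ref{herm} lists all those with $J$-Hermitian Ricci tensor: besides $\C^3$ and the twistor spaces there are exactly three. One of the three is the example of \cite[Thm.~3.5]{TV}, see \cite{Raf}. We do not determine the moduli of the remaining left-invariant structures on the groups of \cite{FMOU}, namely those with six-dimensional automorphism group and non-Hermitian Ricci tensor.

Some of our examples come from spacelike surfaces in $\R^{2,3}$. This construction is a six-dimensional version of Baraglia's semi-flat $\G_2$-structures \cite{Bar}. Its link with maximal surfaces in a quadric parallels Ball's work on extremally Ricci-pinched $\G_2$-structures \cite{Ball}, and Theorem \ref{herm} is analogous to the classification of the homogeneous ones in \cite{Ball,LN}.

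\begin{notation}
Manifolds are connected. The Lie algebra of a group $\G,\K,\dots$ is written $\frg,\frk,\dots$, and $e^{ij\cdots}$ stands for $e^i\W e^j\W\cdots$. The space $\R^{p,q}$ has $p$ positive and $q$ negative directions.
\end{notation}

\section{Preliminaries}
\subsection{Symplectic half-flat structures}
A pair $(\omega,\psi)$ is an $\SU(3)$-structure if at each point there is an \emph{adapted} coframe $e^1,\dots,e^6$, that is, one in which
\begin{equation}\label{adapted}
\omega=e^{12}+\eta_1,\qquad \psi=e^1\W\eta_2-e^2\W\eta_3,
\end{equation}
where
\begin{equation}\label{eta}
\eta_1=e^{34}+e^{56},\qquad \eta_2=e^{35}-e^{46},\qquad \eta_3=e^{36}+e^{45}.
\end{equation}
Such a coframe is $g$-orthonormal, $Je_{2k-1}=e_{2k}$, and $\psi+i\psim$ has type $(3,0)$, where $\psim=e^1\W\eta_3+e^2\W\eta_2$. Any unit vector can be chosen as $e_1$.

\begin{lemma}\label{linalg}
Let $(\omega,\psi)$ be an $\SU(3)$-structure on a vector space.
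\begin{enumerate}[i)]
\item For $X\neq0$, the 2-forms $\bar\omega$ and $\rho$ induced by $\omega$ and $\iota_X\psi$ on $\ker(\iota_X\omega)/\R X$ satisfy $\rho\W\bar\omega=0$ and $\rho^2=|X|^2\bar\omega^2\neq0$.
\item A four-dimensional subspace on which $\psi$ vanishes is $J$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=e_1$ we have $\bar\omega=\eta_1$ and $\rho=\eta_2$, which gives i). If $\alpha,\beta$ span the annihilator of a subspace as in ii), then $\alpha\W\beta\W\psi=0$. Hence $\alpha\W\beta$ has type $(1,1)$, and its kernel is $J$-invariant.
\end{proof}

Suppose now that $d\omega=0$ and $d\psi=0$. Then $d\psim=\sigma\W\omega$ for a unique 2-form $\sigma$, the \emph{torsion form}, which is primitive of type $(1,1)$ \cite{ChSa}. The scalar curvature is $-\frac12|\sigma|^2$ \cite{BV}, and $g$ is Ricci-flat if $\sigma=0$. Moreover,
\begin{equation}\label{dsigma}
d\sigma=\tfrac14|\sigma|^2\,\psi+\nu,
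\end{equation}
with $\nu$ of type $(2,1)+(1,2)$, and \emph{the Ricci tensor is $J$-Hermitian if and only if $\nu=0$} \cite[Prop.~3.1]{PR}. Equivalently, $d\sigma$ is a multiple of $\psi$.

The four pairs $(\pm\omega,\pm\psi)$ are SHF and induce the same metric. As in \cite{PR}, we do not distinguish between them, nor between homothetic structures.

\begin{definition}
Two SHF manifolds $(M,\omega,\psi)$ and $(M',\omega',\psi')$ are \emph{equivalent} if there are a diffeomorphism $f:M\to M'$ and a constant $c>0$ such that $f^*\omega'=\pm c^2\omega$ and $f^*\psi'=\pm c^3\psi$, with independent signs.
\end{definition}

\subsection{The homogeneous setting}\label{homset}
The group $\Aut(M)$ of diffeomorphisms preserving $\omega$ and $\psi$ is closed in the isometry group, and $M$ is \emph{homogeneous} if $\Aut(M)$ is transitive. When we write $M=\G/\K$, we mean that $\G$ is a closed connected transitive subgroup of $\Aut(M)$. The isotropy group $\K$ is then compact, and it acts faithfully on $\frm\coloneqq\frg/\frk$ as a subgroup of $\SU(3)$. It is connected if $M$ is simply connected. Homogeneous Ricci-flat metrics are flat \cite{AK}, so $M$ is non-flat exactly when $\sigma\neq0$.

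We regard invariant forms as forms on $\frg$, so that $d$ becomes the Chevalley--Eilenberg differential. Two observations will be used repeatedly.
\begin{enumerate}
\item[(H1)] A nilpotent ideal $\frn$ of $\frg$ injects into $\frm$. Indeed, for $X\in\frn\cap\frk$ the map $\ad(X)$ is both nilpotent and semisimple. So it vanishes, and $X=0$.
\item[(H2)] If $M$ is non-flat with $J$-Hermitian Ricci tensor, then $\psi$ vanishes on every abelian subalgebra of $\frg$. Indeed, $\psi$ is a constant multiple of $d\sigma$, and $\sigma$ is invariant.
\end{enumerate}

The two known classification results read as follows.

\begin{theorem}[{\cite[\S4]{PR}}]\label{PRthm}
If a connected semisimple group $\G$ acts transitively and almost effectively by automorphisms on a non-flat SHF 6-manifold $M$, then either $\frg=\su(2,1)$ and $M=\SU(2,1)/\T^2$, or $\frg=\so(4,1)$ and $M=\SO_0(4,1)/\U(2)$. Up to equivalence, the invariant SHF structures form a one-parameter family in the first case, and there is only one in the second. They all have $J$-Hermitian Ricci tensor.
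\end{theorem}

Both spaces are $S^2$-bundles over $\R^4$, so they are simply connected and not contractible.

\begin{theorem}[{\cite[Thms.~1.1 and 1.2]{FMOU}}]\label{FMOUthm}
A non-abelian six-dimensional solvable Lie algebra has an SHF structure if and only if its structure equations $(de^1,\dots,de^6)$, in some basis, appear in Table \ref{solv}.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|c|}
\hline
 & $(de^1,\dots,de^6)$ & $i,j$\\ \hline\hline
1&$(0,-e^{13},-e^{12},0,-e^{46},-e^{45})$&$1,4$\\
2&$(0,0,0,0,e^{12},e^{13})$&$1,2$\\
3&$(0,0,0,e^{12},e^{13},e^{23})$&$1,2$\\
4&$(e^{15},-e^{25},-e^{35},e^{45},0,0)$&$5,6$\\
5&$(ce^{15}+e^{25},-e^{15}+ce^{25},-ce^{35}+e^{45},-e^{35}-ce^{45},0,0)$, $c\geq0$&$5,6$\\
6&$(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0)$&\\
7&$(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0)$&$5,6$\\
8&$(-e^{16}+e^{25},-e^{15}-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)$&$5,6$\\
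9&$(-\frac13e^{16}+e^{23},-\frac23e^{26},\frac13e^{36},e^{46},-e^{56},0)$&$2,6$\\
10&$(e^{16}+e^{35},e^{26}+e^{45},-e^{36},-e^{46},2e^{56},0)$&$5,6$\\
11&$(ce^{16}-e^{26}+e^{35},e^{16}+ce^{26}+e^{45},$&\\
&$\qquad -ce^{36}-e^{46},e^{36}-ce^{46},2ce^{56},0)$, $c\neq0$&$5,6$\\
12&$(\frac32e^{16}+e^{25},\frac12e^{26}+e^{35},-\frac12e^{36}+e^{45},-\frac32e^{46},e^{56},0)$&$5,6$\\
13&$(-2e^{16},2e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)$&$5,6$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{For the indices in the last column, $\ker e^i\cap\ker e^j$ is an abelian ideal.}\label{solv}
\end{table}

\section{Examples of homogeneous symplectic half-flat structures}
\subsection{A family invariant under the similarity group}\label{secZ}
The group $\Sim(3)=(\R^+\times\SO(3))\ltimes\R^3$ acts transitively on $Z\coloneqq(\R^3\smallsetminus\{0\})\times\R^3$ by
\[
(\lambda,R,v)\cdot(x,y)=(\lambda^{-1}Rx,\ \lambda Ry+v).
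\]
The isotropy at $o=((1,0,0),0)$ is $\SO(2)$. Let $r=|x|$, and let $\sum'$ denote the sum over the cyclic permutations of $(1,2,3)$. The following forms are invariant:
\begin{gather*}
e^1=\frac{dr}{r},\qquad e^2=\sum x_i\,dy_i,\qquad \beta=\sum dx_i\W dy_i-e^{12},\\
\alpha=\frac1{r^3}\sum\nolimits' x_1\,dx_2\W dx_3,\qquad \tau=r\sum\nolimits' x_1\,dy_2\W dy_3,\\
\gamma=\frac1r\sum\nolimits' x_1\,(dx_2\W dy_3-dx_3\W dy_2).
\end{gather*}
Their differentials are invariant, too, and computing them at $o$ gives
\begin{equation}\label{dZ}
\begin{gathered}
de^1=0,\qquad de^2=e^{12}+\beta,\qquad d\alpha=0,\qquad d\beta=e^1\W\beta,\\
d\gamma=e^1\W\gamma+2e^2\W\alpha,\qquad d\tau=2e^1\W\tau+e^2\W\gamma.
\end{gathered}
\end{equation}
For $s\in\R$, we let $Z_s$ be the manifold $Z$ with the forms $\omega,\psi$ given by \eqref{adapted} and
\begin{equation}\label{etaZ}
\eta_1=\beta+s\alpha,\qquad \eta_2=\frac{1-s^2}{2}\,\alpha-s\beta-2\tau,\qquad \eta_3=\gamma.
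\end{equation}

\begin{proposition}\label{propZ}
$Z_s$ is a non-flat homogeneous SHF manifold, equivalent to $Z_{-s}$. Its Ricci tensor is $J$-Hermitian if and only if $s=\pm1$. Moreover,
\begin{equation}\label{invZ}
\sigma(e_1,e_2)=2s,\qquad |\sigma|^2=6s^2+18.
\end{equation}
\end{proposition}
\begin{proof}
At $o$ we have $e^1=dx_1$ and $e^2=dy_1$, and the forms \eqref{etaZ} take the shape \eqref{eta} for
\[
e^3=\frac{dx_2}{\sqrt2},\quad e^4=\sqrt2\Big(dy_2+\frac s2dx_3\Big),\quad e^5=\frac{dx_3}{\sqrt2},\quad e^6=\sqrt2\Big(dy_3-\frac s2dx_2\Big).
\]
So $(\omega,\psi)$ is an invariant $\SU(3)$-structure. It is SHF because, by \eqref{dZ},
\[
\omega=de^2+s\alpha,\qquad \psi=\frac{1-s^2}2\,e^1\W\alpha-s\,d\beta-d\tau.
\]
Let $\zeta\coloneqq\alpha-\eta_2$, which equals $e^{35}+e^{46}$ at $o$. We have
\[
d\eta_2=-s\,e^1\W\beta-4e^1\W\tau-2e^2\W\gamma,\qquad \beta\W\eta_2=-s\,\eta_1^2,
\]
and therefore
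\[
d\psim=e^{12}\W(\eta_2-2\alpha-s\beta-4\tau)+\beta\W\eta_2=e^{12}\W(s\eta_1-3\zeta)-s\,\eta_1^2 .
\]
It follows that
\[
\sigma=2s\,e^{12}-s\,\eta_1-3\zeta,\qquad d\sigma=6\psi+3(s^2-1)\,e^1\W\alpha.
\]
This proves \eqref{invZ} and the assertion on the Ricci tensor. Finally, $(x,y)\mapsto(-x,-y)$ fixes $e^1,e^2,\beta$ and changes the sign of $\alpha,\gamma,\tau$. It carries the pair $(\omega,\psi)$ of $Z_s$ to the pair $(\omega,-\psi)$ of $Z_{-s}$.
\end{proof}

\subsection{Structures defined by spacelike surfaces}\label{secX}
Let $(E,\omega_0)$ be a four-dimensional symplectic vector space. The formula $\eta\W\eta'=\la\eta,\eta'\ra\,\omega_0^2$ defines a scalar product of signature $(3,3)$ on $\Lambda^2E^*$, and $W\coloneqq\omega_0^\perp\cong\R^{2,3}$. Since $\mathrm{SL}(E)$ covers $\SO_0(3,3)$, it has two orbits on the spacelike orthonormal triples $(\eta_1,\eta_2,\eta_3)$. They are exchanged by $\eta_3\mapsto-\eta_3$, and one of them consists of the triples of the shape \eqref{eta}.

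Let $u:\Sigma\to W$ be a spacelike immersion of a simply connected surface. In an orthonormal coframe of the induced metric, write $du=e^1\otimes\eta_2-e^2\otimes\eta_3$. For exactly one orientation $e^{12}$ of $\Sigma$, the triple $(\omega_0,\eta_2,\eta_3)$ has the shape \eqref{eta}. Viewing $W$-valued functions on $\Sigma$ as 2-forms on $\Sigma\times E$, we obtain there the SHF structure
\begin{equation}\label{semiflat}
\omega=e^{12}+\omega_0,\qquad \psi=du.
\end{equation}
Here $\psim=*_\Sigma\,du$, so $d\psim=e^{12}\W\Delta u=\Delta u\W\omega$, where $\Delta=\mathrm{tr}\,\nabla d$. Thus
\begin{equation}\label{sigmau}
\sigma=\Delta u.
\end{equation}

The group $\Sp(E)$ covers $\SO_0(W)$. Together with $-\mathrm{Id}_W$ and an anti-symplectic map of $E$, it generates $\mathrm O(W)$. Hence congruent immersions give equivalent SHF structures. Moreover, if a connected group $\Hh$ of affine isometries of $W$ acts transitively on the surface, then a cover of $\Hh$ and the translations of $E$ generate a transitive group of automorphisms, with Lie algebra $\frh\ltimes E$. We denote by $X_1,\dots,X_4$ the homogeneous SHF manifolds given by the following surfaces.

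\begin{enumerate}
\item[$X_1$:] A sheet of the hyperboloid $\la u,u\ra=-1$ in $\R^{2,1}\subset W$. Here $\Hh=\SO_0(2,1)\times\SO(2)$.
\item[$X_2$:] The hyperbolic Veronese surface. Identify $W$ with the traceless self-adjoint endomorphisms of $\R^{2,1}$, with scalar product $-\mathrm{tr}(AB)$. This is an irreducible module for $\Hh=\SO_0(2,1)$. The vectors fixed by $\SO(2)$ form a timelike line, and we take the orbit of a unit vector on it. Its tangent plane is the $\SO(2)$-submodule of weight one, which is spacelike.
\item[$X_3$:] $u=\frac1{\sqrt2}(\sinh x,\cosh x;\sinh y,\cosh y;0)\in\R^{1,1}\oplus\R^{1,1}\oplus\R^{0,1}$. Here $\Hh=\R^2$.
\item[$X_4$:] $u=(\sinh x,\cosh x;y;0,0)\in\R^{1,1}\oplus\R^{1,0}\oplus\R^{0,2}$. Here $\Hh=\R^2\times\SO(2)$.
\end{enumerate}

The first three surfaces lie in the quadric $\la u,u\ra=-1$ and satisfy $\Delta u=2u$. For $X_3$ this is immediate. For $X_1$ and $X_2$, the vector $\Delta u$ is fixed by the isotropy group, so it is a multiple of $u$, and $\la\Delta u,u\ra=-|du|^2=-2$. By \eqref{sigmau}, the manifolds $X_1,X_2,X_3$ are non-flat with $J$-Hermitian Ricci tensor. For $X_4$ we have $\Delta u=(\sinh x,\cosh x;0;0,0)$, so $d\sigma$ is not a multiple of $\psi$.

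In all four cases $\Hh$ has a two-dimensional subgroup acting simply transitively on $\Sigma$. Hence $X_1,\dots,X_4$ are solvable Lie groups with left-invariant SHF structures.

\subsection{A nilpotent example}
Let $X_5$ be the simply connected Lie group whose Lie algebra $\frn_6$ has structure equations
\[
(0,\ 2e^{35},\ 0,\ e^{15},\ 0,\ -e^{13}),
\]
endowed with the forms \eqref{adapted}, \eqref{eta}. This is the Lie algebra in row 3 of Table \ref{solv}, which appears in \cite{CT}. We have $d\eta_1=2e^{135}$, $d\eta_2=-e^1\W\eta_1$ and $d\eta_3=0$. So the structure is SHF, with $\sigma=\eta_1-2e^{12}$ and $d\sigma=6e^{135}$, and its Ricci tensor is not $J$-Hermitian. Multiplying $e^3+ie^5$ and $e^4+ie^6$ by the same unit complex number gives a circle of automorphisms.

\section{Classification of homogeneous symplectic half-flat 6-manifolds}
We can now state the main results.

\begin{theorem}\label{main}
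Let $M$ be a homogeneous SHF 6-manifold. Then, up to equivalence, exactly one of the following holds:
\begin{enumerate}[1)]
\item $M=\SU(2,1)/\T^2$, with one of the structures of Theorem \ref{PRthm};
\item $M=Z_s$ for a unique $s\geq0$;
\item the universal cover of $M$ is a solvable Lie group with a left-invariant SHF structure, so that its Lie algebra is abelian or appears in Table \ref{solv}.
\end{enumerate}
The twistor space $\SO_0(4,1)/\U(2)$ is equivalent to $Z_1$.
\end{theorem}

\begin{theorem}\label{large}
Let $M$ be a simply connected non-flat homogeneous SHF 6-manifold, and let $\G$ be the identity component of $\Aut(M)$. Then either $\G$ is solvable and simply transitive, or $M$ is equivalent to a manifold in exactly one row of Table \ref{tablarge}, and $\frg$ and $\K$ are as shown there.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}
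\hline
$M$&$\frg$&$\dim\frg$&$\K$&Hermitian Ricci\\ \hline\hline
$Z_1$&$\so(4,1)$&10&$\U(2)$&yes\\ \hline
$\SU(2,1)/\T^2$&$\su(2,1)$&8&$\T^2$&yes\\ \hline
$Z_s$, $0\leq s\neq1$&$(\R\oplus\so(3))\ltimes\R^3$&7&$\U(1)$&no\\ \hline
$X_1$&$(\frsl(2,\R)\oplus\so(2))\ltimes(\R^2\otimes\R^2)$&8&$\T^2$&yes\\ \hline
$X_2$&$\frsl(2,\R)\ltimes S^3\R^2$&7&$\U(1)$&yes\\ \hline
$X_4$&$\R\oplus(\C\ltimes\C^2)$&7&$\U(1)$&no\\ \hline
$X_5$&$\so(2)\ltimes\frn_6$&7&$\U(1)$&no\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{In the row of $X_4$, $z\in\C$ acts on $\C^2$ as $\mathrm{diag}(z,-z)$.}\label{tablarge}
\end{table}

\begin{theorem}\label{herm}
A simply connected non-flat homogeneous SHF 6-manifold has $J$-Hermitian Ricci tensor if and only if it is equivalent to one of the manifolds of Theorem \ref{PRthm}, or to one of the pairwise inequivalent manifolds $X_1,X_2,X_3$.
\end{theorem}

The proofs are organized according to the isotropy. Let $M=\G/\K$ be simply connected and non-flat, where $\G$ need not be the full group. The connected group $\K$ fixes $\sigma$, which can be seen as a non-zero element of $\su(3)$. So $\K$ lies in a conjugate of $\U(2)\subset\SU(3)$. We call a circle in $\SU(3)$ \emph{generic} if it fixes no non-zero vector of $\C^3$. Every maximal torus contains such a circle. Hence there are three cases:
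\begin{enumerate}[(a)]
\item $\K$ contains a generic circle;
\item $\K$ is $\SU(2)$, or a circle with weights $(0,1,-1)$;
\item $\K$ is trivial.
\end{enumerate}
We treat them in turn, after a lemma on abelian ideals. Until \S\ref{end}, the manifold $M=\G/\K$ is simply connected and non-flat.

\subsection{Four-dimensional abelian ideals}
\begin{lemma}\label{ideal}
Suppose that the Ricci tensor is $J$-Hermitian and that $\frg$ has a four-dimensional abelian ideal $\fra$. Then $M$ is equivalent to exactly one of $X_1,X_2,X_3$, and $\dim\K$ is at most $2,1,0$, respectively.
\end{lemma}
\begin{proof}
By (H1), (H2) and Lemma \ref{linalg}, $\fra$ is a complex subspace of $\frm$. Put $E=\fra$ and $\omega_0=\omega|_\fra$. The space $\frh=\{X\in\frg\mid\omega(X,\fra)=0\}$ contains $\frk$ and is complementary to $\fra$. Since $d\omega=0$, it is a subalgebra, and its action on $E$ preserves $\omega_0$. The universal cover of $\G$ is thus $\Hh\ltimes E$, and its isotropy group, being connected, lies in $\Hh$. So $M=\Sigma\times E$, where $\Sigma$ is a simply connected $\Hh$-homogeneous surface, $\Hh$ acts diagonally, and $E$ acts by translations.

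The two factors are complex and orthogonal at the base point, hence everywhere. Therefore \eqref{adapted} holds with $e^1,e^2$ a coframe on $\Sigma$ and $\eta_1=\omega_0$. In particular, $\psi$ is a closed $W$-valued 1-form on $\Sigma$, and the structure is of the type \eqref{semiflat}. Rescale it so that $d\sigma=2\psi$. By \eqref{sigmau}, we may choose $u=\frac12\sigma$ as the primitive of $\psi$. Then $u$ is equivariant for the linear action of $\Hh$ on $W$, and $\Delta u=2u$. It follows that $\Sigma$ is noncompact, hence diffeomorphic to $\R^2$. Also, $\la u,u\ra$ is constant, and $\la\Delta u,u\ra=-2$ shows that $\la u,u\ra=-1$.

Thus $u$ is a homogeneous maximal surface in the quadric. Maximal surfaces there with constant Gaussian and normal curvature were classified by Chen and Suceav\u a \cite{CS}. We include a short argument, which also gives the bound on $\K$.

Let $\theta=e^1+ie^2$ and write $du=\theta U+\bar\theta\bar U$, so that $U$ is null and $\la U,\bar U\ra=\frac12$. Choose a complex null field $N$ orthogonal to $u,U,\bar U$, with $\la N,\bar N\ra=-\frac12$. Since $\Delta u=2u$, there are real 1-forms $\varphi,\chi$ and complex functions $p,q$ such that
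\begin{equation}\label{frame}
dU=i\varphi\,U+\tfrac12\bar\theta\,u+\theta\,(pN+q\bar N),\qquad dN=i\chi\,N+\bar p\,\bar\theta\,U+q\,\theta\,\bar U.
\end{equation}
Multiplying $U$ by $e^{ia}$ and $N$ by $e^{ib}$ multiplies $p$ by $e^{i(2a-b)}$ and $q$ by $e^{i(2a+b)}$. Exchanging $N$ with $\bar N$ exchanges $p$ with $q$. By homogeneity $|p|$ and $|q|$ are constant, so we may assume that $p\geq q\geq0$ are real constants. The integrability conditions are then
\begin{gather*}
d\theta=-i\varphi\W\theta,\qquad p\,(2\varphi-\chi)=0,\qquad q\,(2\varphi+\chi)=0,\\
i\,d\varphi=(p^2+q^2-\tfrac12)\,\theta\W\bar\theta,\qquad i\,d\chi=(q^2-p^2)\,\theta\W\bar\theta.
\end{gather*}
So $\varphi$ is the Levi-Civita connection form, and the Gaussian curvature of $\Sigma$ is $\kappa_\Sigma=2(p^2+q^2)-1$. If $p\neq0$, then $3p^2+q^2=1$, and if $q\neq0$, then $p^2+3q^2=1$. This leaves three possibilities:
\begin{itemize}
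\item $p=q=0$, $\kappa_\Sigma=-1$, and $\chi=0$ after a rotation of $N$;
\item $p^2=\frac13$, $q=0$, $\kappa_\Sigma=-\frac13$, and $\chi=2\varphi$;
\item $p^2=q^2=\frac14$, $\kappa_\Sigma=0$, and $\varphi=\chi=0$.
\end{itemize}
In the first two, any oriented orthonormal coframe can serve as $\theta$, and in the third $\theta$ is parallel. As $\Sigma$ is complete and simply connected, in each case the coefficients of \eqref{frame} are determined up to an isometry of $\Sigma$. Hence $u$ is determined up to $\mathrm O(W)$.

The manifolds $X_1,X_2,X_3$ satisfy the hypotheses of the lemma. The surface of $X_1$ has $p=q=0$, that of $X_3$ is flat, and that of $X_2$ is non-flat and spans $W$. So they realize the three cases, in this order. They are inequivalent, because $|\sigma|^2=8$ for all of them and the leaves of $\ker\sigma=T\Sigma$ have curvature $\kappa_\Sigma$.

Finally, an element of $\su(3)$ vanishing on a complex plane is zero, so $\frk$ acts faithfully on $E$ and on $W$. At the base point it fixes $u$, and it rotates $U$ and $N$ with speeds $a,b$ such that $(2a-b)p=(2a+b)q=0$. This gives the bound on $\dim\K$.
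\end{proof}

\subsection{Isotropy containing a generic circle}
\begin{proposition}\label{casea}
In case {\rm(a)} the Ricci tensor is $J$-Hermitian. Moreover, either $\G$ is semisimple, or $M$ is equivalent to $X_1$ and $\dim\K\leq2$, or $M$ is equivalent to $X_2$ and $\dim\K=1$.
\end{proposition}
\begin{proof}
Let $t\in\frk$ generate a generic circle, with weights $w_1,w_2,w_3$ on $\frm^{1,0}$. They are non-zero and their sum is zero. On forms of type $(2,1)$ the weights are, up to sign, the numbers $w_i+w_j-w_k$ with $i\neq j$. Each of them equals $w_i$, $w_j$ or $-2w_k$, so none is zero. Hence $\nu=0$ in \eqref{dsigma}, which is the first assertion.

We also have $w_i+w_j\neq0$ for all $i,j$. So $\frm^{1,0}$ and $\frm^{0,1}$ have no common weight, and every $t$-invariant subspace of $\frm$ is complex.

Let $\frn$ be the nilradical of $\frg$, which we view inside $\frm$ by (H1). Since $d\omega=0$, the center of $\frn$ is $\omega$-orthogonal to $[\frn,\frn]$. The intersection of these two ideals is then both complex and isotropic, so it is zero. As $\frn$ is nilpotent, it must be abelian. By (H2), $\dim\frn\in\{0,2,4\}$. If $\frn=0$, then $\G$ is semisimple. If $\dim\frn=4$, Lemma \ref{ideal} applies.

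It remains to exclude $\dim\frn=2$. Let $\frg=\frs\ltimes\frr$ be a Levi decomposition. Since $[\frg,\frr]\subseteq\frn$, the algebra $\frs$ acts trivially on an $\frs$-invariant complement of $\frn$ in $\frr$. Moreover, $\frs+\frn$ contains $[t,\frg]$, which has dimension at least six. So $\dim\frs\geq4$, and the representation $\frs\to\frsl(\frn)$ has a kernel $\frg'\neq0$. This kernel centralizes $\frr$, so it is a semisimple ideal of $\frg$. Hence $\frg=\frg'\oplus\frg''$ for an ideal $\frg''\supseteq\frn$.

Write $t=t'+t''$ accordingly. Both summands commute with $t$, so they lie in $\frk$. The images $\frm',\frm''$ of $\frg',\frg''$ in $\frm$ are non-zero, because the action is effective. As $t'$ kills $\frm''$ and $t''$ kills $\frm'$, their intersection is killed by $t$, and $\frm=\frm'\oplus\frm''$. One of these two complex subspaces is a complex line. The corresponding summand of $t$ rotates this line non-trivially and kills the other subspace. Its complex trace is non-zero, which contradicts $\frk\subseteq\su(3)$.
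\end{proof}

\subsection{Isotropy fixing a tangent vector}
\begin{proposition}\label{caseb}
In case {\rm(b)} the group $\K$ is a circle, and $M$ is equivalent to $X_1$, $X_4$, $X_5$ or some $Z_s$. In the last case the equivalence identifies $\G$ with $\Sim(3)$.
\end{proposition}

We first reduce the statement to linear algebra. Choose an adapted coframe of $\frm$ such that $e_1,e_2$ span the subspace $\frm_0$ fixed by $\K$, and let $\frm_1=\frm_0^\perp$. Let $V$ be the space of $\K$-invariant 2-forms on $\frm_1$, with the scalar product given by $\eta\W\eta'=\la\eta,\eta'\ra\,\eta_1^2$. If $\K=\SU(2)$, then $\eta_1,\eta_2,\eta_3$ is an orthonormal basis of $V$. If $\K$ is a circle, we must add an anti-self-dual form $\zeta$ with $\la\zeta,\zeta\ra=-1$, unique up to sign, and $V\cong\R^{3,1}$.

The group $\K$ contains the element acting as $1$ on $\frm_0$ and as $-1$ on $\frm_1$. So invariant forms have even degree in $\frm_1^*$, and we can write
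\begin{equation}\label{data}
de^i=a_i\,e^{12}+h_i\quad(i=1,2),\qquad d\eta=e^1\W A_1\eta+e^2\W A_2\eta\quad(\eta\in V),
\end{equation}
with $a_i\in\R$, $h_i\in V$ and $A_i\in\mathrm{End}(V)$. Similarly, $de^{3456}=2(t_1e^1+t_2e^2)\W e^{3456}$ for some $t_i\in\R$. Differentiating the definition of the scalar product gives
\[
A_i=t_i\,\mathrm{Id}+L_i,\qquad L_i\in\so(V).
\]

\begin{lemma}\label{recon}
If $\K$ is a circle, the components of $a_i,h_i,A_i$ in the basis $\eta_1,\eta_2,\eta_3,\zeta$ determine $(\frg,\frk,\omega,\psi)$ up to isomorphism. Hence they determine $M$ and the action of $\G$.
\end{lemma}
\begin{proof}
Acting with $\SU(2)$ on the coframe, we may assume that $\zeta=e^{35}+e^{46}$. Identify $\frm_1$ with $[\frk,\frg]$, so that $\frg=\frg_0\oplus\frm_1$, where $\frg_0$ is the centralizer of $\frk$. Then $[\frg_0,\frm_1]\subseteq\frm_1$ and $[\frm_1,\frm_1]\subseteq\frg_0$. A generator $e_0$ of $\frk$ acts on $\frm_1$ as the complex structure $I$ with fundamental form $\zeta$, and $V$ is the space of real $(1,1)$-forms of $I$.

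Lift $e_1,e_2$ to $\frg_0$ so that the $I$-linear maps $\ad(e_i)|_{\frm_1}$ have real trace over $\C$. Such maps act faithfully on $V$, and $\ad(e_i)$ acts there as $A_i$. So the data determine the forms $de^1,\dots,de^6\in\Lambda^2\frg^*$. For $j\geq3$, the only term of $de^j$ containing $e^0$ is $-e^0\W(e^j\circ I)$. The identities $d^2e^j=0$ therefore determine $de^0\W e^k$ for $k=3,\dots,6$, and these products determine $de^0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{caseb}]
Two changes of coframe are available. We may multiply $e^1+ie^2$ by a unit complex number and $\eta_2+i\eta_3$ by its inverse. We may also multiply the whole coframe by $c\in\R\smallsetminus\{0\}$. This gives an equivalent structure, and divides the components of $a_i,h_i,A_i$ by $c$. So we assume that $a_1=0$ and $a\coloneqq a_2\in\{0,1\}$.

By \eqref{data}, the conditions $d\omega=0$ and $d^2e^i=0$ read
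\begin{gather}
A_1\eta_1=h_2,\qquad A_2\eta_1=-h_1,\label{E1}\\
A_1h_1=A_2h_1=0,\qquad A_1h_2=a\,h_2,\qquad A_2h_2=-a\,h_1.\label{E2}
\end{gather}
The components of $d^2\eta=0$ and $d\psi=0$ in $e^{12}\W V$ give
\begin{gather}
[A_1,A_2]=-a\,A_2,\label{E3}\\
A_2\eta_2+A_1\eta_3+a\,\eta_3=0.\label{E4}
\end{gather}
We recall that every element of $\so(3,1)\cong\frsl(2,\C)$ is semisimple or nilpotent. The nilpotent ones are the maps
\[
R_{n,w}:\ x\mapsto\la x,n\ra\,w-\la x,w\ra\,n,
\]
where $n\neq0$ is null and $w\in n^\perp$ matters only modulo $n$. We have $R_{n,w}^2x=-\la w,w\ra\la x,n\ra\,n$. If $R_{n,w}\neq0$, its centralizer consists of the maps $R_{n,w'}$.

\medskip\noindent
{\bf 1)} {\boldmath$a=0$ \bf and $h_1=h_2=0$.}\\
By \eqref{E1} both $A_i$ kill $\eta_1$, so $t_i=0$. By \eqref{E3} they are commuting elements of $\so(\eta_1^\perp)$, which is $\so(2)$ or $\so(2,1)$. Hence they are linearly dependent, and after a rotation $A_2=0$. Then $A_1\eta_3=0$ by \eqref{E4}, while $A_1\neq0$ because $M$ is not flat. So $V\cong\R^{3,1}$, and after rescaling $A_1\eta_2=\zeta$ and $A_1\zeta=\eta_2$. Thus there is at most one solution.

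\medskip\noindent
{\bf 2)} {\boldmath$a=0$ \bf and $(h_1,h_2)\neq0$.}\\
By \eqref{E1} and \eqref{E2}, both $A_i$ are singular, and $A_j\eta_1\neq0=A_j^2\eta_1$ for some $j$. So $L_j$ is not semisimple. Then $V\cong\R^{3,1}$ and $L_j$ is nilpotent. By \eqref{E3}, $L_i=R_{n,w_i}$ for $i=1,2$ with the same $n$, and $t_i=0$ because $A_i$ is singular. From $A_j^2\eta_1=0$ we get $\la\eta_1,n\ra=0$. After a rotation we may take $n=\eta_2+\zeta$ and $w_i\in\mathrm{span}(\eta_1,\eta_3)$. Now \eqref{E4} becomes $w_2=\la\eta_3,w_1\ra\,n$. Hence $w_2=0$ and $w_1\in\R\eta_1$, and we rescale so that $w_1=-\eta_1$. Again there is at most one solution.

\medskip\noindent
{\bf 3)} {\boldmath$a=1$.}\\
By \eqref{E1} and \eqref{E2},
\begin{equation}\label{E5}
A_1^2\eta_1=A_1\eta_1,\qquad A_2^2\eta_1=0,
\end{equation}
and by \eqref{E3} the map $A_2$ is a nilpotent element of $\so(V)$.

Suppose that $A_2=0$. Then \eqref{E4} gives $A_1\eta_3=-\eta_3$, so $t_1=-1$. By \eqref{E5}, $\eta_1$ lies in the sum of the eigenspaces of $L_1=A_1+\mathrm{Id}$ for the eigenvalues $1$ and $2$. This sum is totally isotropic, as $L_1$ is skew-symmetric. This contradicts $\la\eta_1,\eta_1\ra=1$.

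Therefore $V\cong\R^{3,1}$ and $A_2=R_{n,w}\neq0$, and $\la\eta_1,n\ra=0$ by \eqref{E5}. By \eqref{E3}, $L_1$ preserves the images of $A_2$ and $A_2^2$, which are $\mathrm{span}(n,w)$ and $\R n$. Since $\la L_1w,w\ra=0$, we get $L_1w\in\R n$, and then \eqref{E3} gives $L_1n=-n$. The skew-symmetric map induced by $L_1$ on the Euclidean plane $n^\perp/\R n$ kills $w$, so it is zero. Writing $t=t_1$, we have shown that
\[
A_1n=(t-1)\,n,\qquad A_1x\in t\,x+\R n\quad\text{for all }x\in n^\perp.
\]
In particular, $A_1\eta_1=t\eta_1+bn$ for some $b\in\R$, and \eqref{E5} becomes
\[
t^2=t,\qquad b\,(t-1)=0.
\]
The scalar product of \eqref{E4} with $n$ is $(t+2)\la\eta_3,n\ra=0$. So $n$ is orthogonal to $\eta_1$ and $\eta_3$. Rescaling $n$ and choosing the sign of $\zeta$, we may take $n=\eta_2+\zeta$ and $w\in\mathrm{span}(\eta_1,\eta_3)$. Then \eqref{E4} gives
\[
w=-(1+t)\,\eta_3,\qquad A_1\eta_3=t\,\eta_3.
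\]
The skew-symmetric map $L_1$ is now known on the hyperplane $n^\perp$, hence on $V$. So the pair $(t,b)$ determines all the data, and $h_1=0$, $h_2=t\eta_1+bn$. Either $(t,b)=(0,0)$, or $t=1$ and $b\in\R$.

\medskip
In every case $V\cong\R^{3,1}$, so $\K$ is a circle. By Lemma \ref{recon}, it only remains to recognize the solutions.

For $X_4$, and for $X_1$ with $\SO_0(2,1)$ replaced by a two-dimensional subgroup, the isotropy is a circle acting trivially on $\Sigma$. The forms $e^1,e^2$ are pulled back from $\Sigma$, so $h_1=h_2=0$. The group acting on $\Sigma$ is abelian for $X_4$ and non-abelian for $X_1$. Thus $X_4$ realizes case 1), and $X_1$ realizes case 3) with $(t,b)=(0,0)$. The manifold $X_5$ has $a=0$ and $h_2=2e^{35}$, so it realizes case 2). Finally, by \eqref{dZ} and \eqref{etaZ}, the manifold $Z_s$ with the group $\Sim(3)$ has $a=1$, $n=\alpha=\eta_2+\zeta$ and $h_2=\eta_1-s\,n$. It realizes case 3) with $(t,b)=(1,-s)$.
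\end{proof}

\subsection{Trivial isotropy}
\begin{proposition}\label{casec}
A six-dimensional Lie algebra $\frg$ with an SHF structure is solvable.
\end{proposition}
\begin{proof}
Suppose not. Unimodular symplectic Lie algebras are solvable \cite{Chu}, so $\frg$ is not unimodular, and $\frg\neq[\frg,\frg]$. In a Levi decomposition $\frg=\frs\ltimes\frr$, both factors then have dimension three, and the $\frs$-module $\frr$ has a trivial summand. If $[\frs,\frr]=0$, then $d\omega=0$ gives $\omega(\frs,\frr)=\omega([\frs,\frs],\frr)=0$. So $\omega$ would be non-degenerate on $\frs$, which is impossible.

Hence $\frs=\frsl(2,\R)$ and $\frr=\R^2\oplus\R z$. By equivariance, $[\R^2,\R^2]\subseteq\R z$ and $\ad(z)$ is a scalar on $\R^2$. The scalar is non-zero because $\frg$ is not unimodular, and the Jacobi identity then gives $[\R^2,\R^2]=0$. So $\frg=\frgl(2,\R)\ltimes\R^2$, and we may take $z$ to be the identity matrix.

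For $v,v'\in\R^2$ and $A\in\frgl(2,\R)$, evaluating $d\omega$ on $(z,v,v')$ and $(z,A,v)$ gives
\[
\omega(v,v')=0,\qquad \omega(v,A)=\omega(Av,z).
\]
So the linear form $\omega(\cdot,z)$ is non-zero on $\R^2$. Let $X$ span its kernel. Then
\[
\frp\coloneqq\ker(\iota_X\omega)=\{A\mid AX\in\R X\}\ltimes\R^2.
\]
Take $X$ as the second basis vector of $\R^2$. The entries of $\left(\begin{smallmatrix}\lambda&0\\ \xi&\mu\end{smallmatrix}\right)$ and the coordinates $v^1,v^2$ form a basis of $\frp^*$, with
\[
d\lambda=d\mu=0,\quad d\xi=(\lambda-\mu)\W\xi,\quad dv^1=-\lambda\W v^1,\quad dv^2=-\xi\W v^1-\mu\W v^2.
\]
Let $\bar\omega$ and $\rho$ be as in Lemma \ref{linalg}. Then $\omega|_\frp=\bar\omega$ and $\psi|_\frp=v^2\W\rho+\psi'$, where $\bar\omega,\rho,\psi'$ do not involve $v^2$. The SHF equations imply $d\bar\omega=0$ and $d\rho=\mu\W\rho$. The differential preserves the degrees in $\xi$ and in $v^1$ of such forms, and $d(\xi\W v^1)=-\mu\W\xi\W v^1$. Solving degree by degree, we obtain
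\begin{align*}
\bar\omega&=c\,\lambda\W\mu+x\,(\lambda-\mu)\W\xi+y\,\lambda\W v^1,\\
\rho&=c'\lambda\W\mu+x'(\lambda-2\mu)\W\xi+y'(\lambda+\mu)\W v^1,
\end{align*}
with real coefficients. If $\Omega=\lambda\W\xi\W\mu\W v^1$, then
\[
\bar\omega^2=2xy\,\Omega,\qquad \rho^2=6x'y'\,\Omega,\qquad \rho\W\bar\omega=2(xy'+x'y)\,\Omega.
\]
Lemma \ref{linalg} requires $xyx'y'>0$ and $xy'=-x'y$. These conditions are incompatible.
\end{proof}

\subsection{Proofs of the main results}\label{end}
\begin{proof}[Proof of Theorem \ref{large}]
We first identify $Z_1$. The stabilizer in $\SO_0(4,1)$ of a point at infinity of $\R\mathbb H^4$ is transitive on $\R\mathbb H^4$, and its isotropy $\SO(3)$ is transitive on the fibre $\SO(4)/\U(2)$. So this seven-dimensional group is transitive on $\SO_0(4,1)/\U(2)$. The group is not semisimple and the manifold is not contractible. By Propositions \ref{casea} and \ref{caseb}, the manifold is equivalent to some $Z_s$, and we may take $s\geq0$. Its Ricci tensor is $J$-Hermitian, so $s=1$ by Proposition \ref{propZ}.

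Now let $\G$ be the identity component of $\Aut(M)$. If $\K$ is trivial, $\G$ is solvable by Proposition \ref{casec}. Otherwise, $M$ appears in Table \ref{tablarge} by Propositions \ref{casea} and \ref{caseb} and Theorem \ref{PRthm}. Each Lie algebra in the table acts on the corresponding manifold, and we have to show that it is all of $\frg$.

For $X_4$, $X_5$ and $Z_s$ with $0\leq s\neq1$, the Ricci tensor is not $J$-Hermitian. So we are in case (b), and $\dim\G=7$. The manifolds $X_1$ and $X_2$ are contractible, so $\G$ is not semisimple. They are inequivalent by Lemma \ref{ideal}, and Propositions \ref{casea} and \ref{caseb} give $\dim\G\leq8$ and $\dim\G\leq7$, respectively. For $Z_1$, the isotropy $\U(2)$ is as large as possible. For $\SU(2,1)/\T^2$ we are in case (a) and $M$ is not contractible, so $\frg$ is $\su(2,1)$ or $\so(4,1)$. The latter does not contain $\su(2,1)$, since $\frsl(3,\C)$ has no faithful orthogonal representation on $\C^5$.

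The Lie algebras in different rows are not isomorphic, so $M$ appears in only one row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widetilde M$ be the universal cover of $M$, which is again homogeneous. If it is flat, it is $\C^3$ with its standard structure. The manifolds $X_i$ are solvable Lie groups. So, by Theorem \ref{large}, either 3) holds, or $\widetilde M$ is equivalent to $\SU(2,1)/\T^2$ or to some $Z_s$. These alternatives exclude each other, by Table \ref{tablarge} and because simply connected solvable groups are contractible.

The manifold $Z_1$ is distinguished from the other $Z_s$, $s\geq0$, by its automorphism group. For $s\neq1$, the plane spanned by $e_1,e_2$ is the fixed space of the isotropy of $\Aut(Z_s)^0$. By \eqref{invZ}, the number
\[
\frac{\sigma(e_1,e_2)^2}{|\sigma|^2}=\frac{2s^2}{3s^2+9}
\]
is then an invariant of the equivalence class, and it determines $s\geq0$.

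It remains to prove that $M=\widetilde M$ when 3) fails. Let $\G$ be the identity component of the centralizer of the deck group in $\Aut(\widetilde M)$. It is transitive, because $M$ is homogeneous. If $\G$ is semisimple, Theorem \ref{PRthm} shows that $M$ is simply connected. Otherwise, by Propositions \ref{casea} and \ref{caseb}, we may assume that $\widetilde M=Z_s$ and $\G=\Sim(3)$. A deck transformation $f$ sends $o$ to a point fixed by $\SO(2)$, say $((c,0,0),(c',0,0))$. By equivariance,
\[
f(x,y)=(c\,x,\ y+c'x/r^2).
\]
Hence $f^*e^1=e^1$ and $f^*e^2=c\,(e^2-c'e^1)$. Since $f$ preserves $J$ and $e^1$, it preserves $e^2$. So $c=1$, $c'=0$, and $f$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
The listed manifolds have $J$-Hermitian Ricci tensor by Theorem \ref{PRthm} and \S\ref{secX}, and $X_1,X_2,X_3$ are inequivalent by Lemma \ref{ideal}. For the converse, Theorem \ref{large} reduces us to a simply transitive solvable group. By Theorem \ref{FMOUthm}, its Lie algebra appears in Table \ref{solv}.

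The algebra in row 6 has the abelian subalgebras $\ker e^2\cap\ker e^6$ and $\ker e^3\cap\ker e^6$. By (H2) and Lemma \ref{linalg} both would be complex, whereas their intersection has dimension three. So this row does not occur. Every other algebra in the table has a four-dimensional abelian ideal, and Lemma \ref{ideal} concludes the proof.
\end{proof}

We end with a consequence in which homogeneity is not assumed.

\begin{corollary}
Let $M$ be an SHF 6-manifold whose torsion form does not vanish identically. Then either $M$ is equivalent to $\SO_0(4,1)/\U(2)$ and $\dim\Aut(M)=10$, or $\dim\Aut(M)\leq8$. The value $8$ is attained.
\end{corollary}
\begin{proof}
The action of $\Aut(M)$ is proper. If it is not transitive, a principal orbit has dimension at most five. Its isotropy group fixes a normal vector, so it lies in $\SU(2)$, and $\dim\Aut(M)\leq8$. If the action is transitive and $\dim\Aut(M)>8$, the universal cover of $M$ is equivalent to $Z_1$ by Theorem \ref{large}, and so is $M$ by Theorem \ref{main}. The last assertion follows from Table \ref{tablarge}.
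\end{proof}

\end{document}
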